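\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}

\newcommand{\calG}{\mathcal{G}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\Bc}{\mathcal{B}_{\mathrm{c}}}
\newcommand{\cl}[1]{\operatorname{c}_{\mathrm{l}}^{#1}}
\newcommand{\cg}[1]{\operatorname{c}_{\mathrm{g}}^{#1}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\loc}[1]{\textsf{local-}$#1$\textsf{-covering}}
\newcommand{\glob}[1]{\textsf{global-}$#1$\textsf{-covering}}

\title{A Short Proof of the $\NP$-Completeness of\\ Local Biclique Covering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The local biclique covering number $\cl{\Bc}(H)$ is the least $k$ such that the
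edges of $H$ can be covered by complete bipartite subgraphs with no vertex in
more than $k$ of them. Goetze and Schwebler recently settled a question of
Fishburn and Hammer by proving that this parameter is $\NP$-hard to compute. We
give a much shorter proof: a direct reduction from satisfiability with one
gadget on $13$ vertices. It shows that deciding $\cl{\Bc}(H)\le 2$ is already
$\NP$-complete for bipartite graphs of maximum degree~$4$. Hardness for every
fixed $k\ge2$ follows, which answers a question of Goetze and Schwebler.
\end{abstract}

\section{Introduction}

A graph can be described by a list of complete bipartite subgraphs, or
\emph{bicliques}, that together contain all of its edges. There are two natural
ways to measure such a cover. The \emph{global} covering number $\cg{\Bc}(H)$ is
the least number of bicliques in a cover of $H$. The \emph{local} covering
number $\cl{\Bc}(H)$ is the least $k$ for which some cover uses every vertex at
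most $k$ times (see Section~\ref{sec:prelim} for definitions). The local number
matters when the description is stored at the vertices, since each vertex then
only has to record its own bicliques and its side in each.

Computing the global number has long been known to be $\NP$-hard~\cite{Orlin}.
The complexity of the local number was asked for by Fishburn and
Hammer~\cite[p.\,148]{FH} and determined only this year.

\begin{theorem}[Goetze, Schwebler~\cite{GS}]\label{thm:gs}
Deciding whether $\cl{\Bc}(H)\le k$, given a graph $H$ and an integer $k$, is
$\NP$-complete.
\end{theorem}

\subsection{Contribution}

\paragraph{A direct reduction.}
We obtain Theorem~\ref{thm:gs} from the following stronger statement.

\begin{theorem}\label{thm:two}
The $2$-\loc{\Bc} problem is $\NP$-complete, even for bipartite hosts of maximum
degree~$4$.
\end{theorem}

The proof rests on one property of bicliques: the two ends of a path with three
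edges are adjacent. If each vertex lies in at most two bicliques, this property
lets a choice made at one vertex determine the cover at the next. We apply the
resulting rule three times. The only outside result we need is the hardness of
a standard variant of $3$-\textsf{SAT}.

\paragraph{Every fixed bound.}
In the reduction of~\cite{GS} the bound $k$ grows with the instance, and Goetze
and Schwebler ask whether the problem is hard for each fixed $k\ge 2$
\cite[Section~6.2]{GS}. Theorem~\ref{thm:two} and a variant of their
star-blowup give the answer.

\begin{theorem}\label{thm:all}
For every fixed $k\ge2$, the $k$-\loc{\Bc} problem is $\NP$-complete, even for
bipartite hosts.
\end{theorem}

The case $k=1$ is easy, as it asks whether every non-trivial component of the
host is a biclique.

\subsection{Related Work}

\paragraph{The earlier proof.}
The only previous proof of Theorem~\ref{thm:gs} that we know of is the one
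in~\cite{GS}, a paper based on Schwebler's thesis~\cite{Schwebler}. It passes
from $3$-coloring to local covers with bipartite graphs, then to biclique covers
in which some edges are optional, and finally removes the optional edges by
gadgets. These gadgets are blowups of dense $C_4$-free graphs of Erd\H{o}s,
R\'enyi and S\'os. Their analysis uses bounds on local star covering numbers and
Bertrand's postulate. None of these steps occurs in our proof.

Goetze and Schwebler state Theorem~\ref{thm:gs} together with three older
hardness results for covers with cliques and bicliques
\cite{KSW,Orlin,PRT}. We recall the short classical proofs of these in
Section~\ref{sec:classical}.

\paragraph{Two bicliques per vertex.}
Chv\'atal and Ebenegger~\cite{CE} proved that it is $\NP$-complete to recognize
underlying graphs of line digraphs of loopless digraphs. Such a graph has a
$2$-local biclique cover, with one biclique joining the incoming to the outgoing
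arcs at each node. The converse fails, for example for $K_4$, so their problem
differs from ours. Pinto~\cite{Pinto} studies how graphs with $\cl{\Bc}(H)=2$
can be partitioned into bicliques. For bipartite hosts, $\cl{\Bc}$ is the
\emph{local Boolean rank} of the biadjacency matrix~\cite{JMO}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Covers and covering problems.}
Our terminology follows~\cite{GS,KU}. We write $\Bc$ for the class of complete
bipartite graphs and $\calK$ for the class of complete graphs. A
\emph{$\calG$-cover} of a \emph{host} $H$ is a family of subgraphs of $H$ from
the class $\calG$, called \emph{guests}, such that each edge of $H$ lies in some
guest. Guests need not be induced. A guest \emph{hits} the vertices it contains.
A cover is \emph{$k$-global} if it has at most $k$ guests, and \emph{$k$-local}
if it hits each vertex at most $k$ times. The least such values of $k$ are
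$\cg{\calG}(H)$ and $\cl{\calG}(H)$, respectively.

The \glob{\calG} and \loc{\calG} problems ask, given $H$ and $k$, whether the
respective number is at most~$k$. In the $k$-\loc{\calG} problem, $k$ is fixed.
For $\Bc$ and $\calK$ all these problems lie in $\NP$, because keeping one guest
per edge leaves a certificate with at most $|E(H)|$ guests.

\paragraph{Formulas and selections.}
A \emph{$(2,2)$-formula} is a formula in conjunctive normal form in which every
clause has three literals on three distinct variables, and every variable occurs
exactly twice negated and exactly twice unnegated.

\begin{theorem}[{Berman, Karpinski, Scott~\cite[Theorem~1]{BKS}; see also~\cite{Doecker}}]\label{thm:sat}
Deciding whether a $(2,2)$-formula is satisfiable is $\NP$-complete.
\end{theorem}

An \emph{occurrence} is a literal together with a clause that contains it. We
fix two kinds of cyclic orders on the occurrences.
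\begin{itemize}
\item The three occurrences in a clause are ordered cyclically in any way. We
  write $i^+$ for the successor and $i^-$ for the predecessor of $i$.
\item The four occurrences of a variable are ordered cyclically with alternating
  signs. We write $\sigma(i)$ for the successor of $i$.
\end{itemize}
Thus the two occurrences of the negation of $i$ are $\sigma(i)$ and
$\sigma^{-1}(i)$. They are distinct, and neither lies in the clause of $i$. A
\emph{selection} is a set that contains one occurrence from each clause and
never contains both $i$ and $\sigma(i)$. In other words, it picks a literal from
every clause without picking two complementary ones. As in Karp's reduction from
satisfiability to the clique problem~\cite{Karp}, we have the following.

\begin{observation}\label{obs:selection}
A $(2,2)$-formula is satisfiable if and only if it has a selection.
\end{observation}

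\section{Complexity of local covers with complete bipartite graphs}

We first treat $k=2$, which already proves Theorem~\ref{thm:gs}, and then pass
to larger~$k$.

\subsection{Two Guests per Vertex}

All the information we need about $2$-local covers is in the next lemma.

\begin{lemma}\label{lem:rule}
Given a $2$-local $\Bc$-cover of a bipartite graph, color each edge by one guest
that contains it.
\begin{enumerate}
\item[(i)] The ends of a monochromatic path with three edges are adjacent.
\item[(ii)] If the path $w\,x\,y$ is monochromatic and $z,z'$ are two neighbors
  of $y$ that are not adjacent to $w$, then the path $z\,y\,z'$ is monochromatic.
\end{enumerate}
\end{lemma}

\begin{proof}
The ends of the path in (i) lie on opposite sides of a guest. In (ii), both
$w\,x\,y\,z$ and $w\,x\,y\,z'$ are paths with non-adjacent ends. By (i), neither
$yz$ nor $yz'$ has the color of $xy$. At most two colors appear at $y$, so $yz$
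and $yz'$ have the same color.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $\Phi$ be a $(2,2)$-formula. By Theorem~\ref{thm:sat} and
Observation~\ref{obs:selection}, it suffices to construct a host $H$ that has a
$2$-local $\Bc$-cover if and only if $\Phi$ has a selection.

\medskip\noindent\textbf{Construction.}
Take a vertex $u_C$ for every clause $C$ and a $4$-cycle
$Q_i=a_i\,b_i\,c_i\,d_i$ for every occurrence $i$. For every occurrence $i$, with
clause $C$, add the three edges
\[
  u_Ca_i,\qquad b_ia_{i^+},\qquad d_ic_{\sigma(i)},
\]
see Figure~\ref{fig:gadget}. Edges of the last kind are called \emph{links}. The
neighborhoods are $N(u_C)=\{a_i: i\in C\}$ and
\begin{align*}
  N(a_i)&=\{u_C,\,b_{i^-},\,b_i,\,d_i\}, &
  N(b_i)&=\{a_i,\,a_{i^+},\,c_i\},\\
  N(c_i)&=\{b_i,\,d_i,\,d_{\sigma^{-1}(i)}\}, &
  N(d_i)&=\{a_i,\,c_i,\,c_{\sigma(i)}\}.
\end{align*}
The resulting graph $H$ can be built in polynomial time and has maximum
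degree~$4$. It is bipartite, with the vertices $a_i$ and $c_i$ forming one side.

\begin{figure}[t]
\centering
\begin{tikzpicture}[every node/.style={inner sep=1.5pt,font=\small}]
  \node (u) at (0,0) {$u_C$};
  \foreach \n/\lab/\t in {1/i/90, 2/i^+/-30, 3/i^-/-150}{
    \node (a\n) at (\t:1.3)      {$a_{\lab}$};
    \node (b\n) at ({\t-60}:1.3) {$b_{\lab}$};
    \node (c\n) at ({\t-45}:2.4) {$c_{\lab}$};
    \node (d\n) at ({\t-15}:2.4) {$d_{\lab}$};
    \draw (u)--(a\n)--(b\n)--(c\n)--(d\n)--(a\n);
    \draw[dashed] (c\n)--({\t-45}:3.2) (d\n)--({\t-15}:3.2);
  }
  \draw (b1)--(a2) (b2)--(a3) (b3)--(a1);
\end{tikzpicture}
\caption{The $13$ vertices of a clause $C=\{i,i^+,i^-\}$. The dashed edges are
links to other clauses.}
\label{fig:gadget}
\end{figure}

\medskip\noindent\textbf{From a cover to a selection.}
Color the edges as in Lemma~\ref{lem:rule}. For each clause $C$, two of the three
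edges at $u_C$ have the same color. Hence we can select an occurrence $i\in C$
for which $a_{i^+}\,u_C\,a_i$ is monochromatic. Three applications of
Lemma~\ref{lem:rule}(ii) show that each path in the chain
\begin{equation}\label{eq:chain}
  a_{i^+}\,u_C\,a_i
  \quad\Longrightarrow\quad b_{i^-}\,a_i\,d_i
  \quad\Longrightarrow\quad c_{\sigma(i)}\,d_i\,c_i
  \quad\Longrightarrow\quad b_i\,c_i\,d_{\sigma^{-1}(i)}
\end{equation}
is monochromatic. Indeed, in each step the first vertex of the old path is
adjacent to neither end of the new one. This can be read off the neighborhoods,
using $\sigma(i)\ne i^-$ in the second step and $\sigma^{-1}(i)\neq\sigma(i)$ in
the third.

Suppose that both $i$ and $j=\sigma(i)$ are selected. The third path for $i$ is
$c_i\,d_i\,c_j$, and the fourth path for $j$ is $d_i\,c_j\,b_j$. They share an
edge, so $c_i\,d_i\,c_j\,b_j$ is monochromatic. As $c_i$ and $b_j$ are not
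adjacent, this contradicts Lemma~\ref{lem:rule}(i). Thus the selected occurrences
form a selection.

\medskip\noindent\textbf{From a selection to a cover.}
For each clause $C$, with selected occurrence $i$, take as guests
\begin{itemize}
\item the $4$-cycles $R=u_C\,a_i\,b_i\,a_{i^+}$, $Q_{i^+}$ and $Q_{i^-}$, and
\item the two-edge paths $P_1=u_C\,a_{i^-}\,b_{i^+}$,\;
  $P_2=b_{i^-}\,a_i\,d_i$,\; $P_3=c_{\sigma(i)}\,d_i\,c_i$ and
  $P_4=b_i\,c_i\,d_{\sigma^{-1}(i)}$.
\end{itemize}
These bicliques cover the $18$ edges among the vertices of $C$ and the two links
at $Q_i$. Make every link that is still uncovered a guest of its own. No link
joins the $4$-cycles of two selected occurrences, so every link lies in exactly
one guest. The vertices $c_j$ and $d_j$ of an unselected occurrence $j$ are
therefore hit twice, by $Q_j$ and by the guest of their link. The other nine
vertices of $C$ are hit as follows.
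\[
\begin{array}{ccccccccc}
\toprule
u_C & a_i & a_{i^+} & a_{i^-} & b_i & b_{i^+} & b_{i^-} & c_i & d_i\\
\midrule
R   & R   & R       & P_1     & R   & P_1     & P_2     & P_3 & P_2\\
P_1 & P_2 & Q_{i^+} & Q_{i^-} & P_4 & Q_{i^+} & Q_{i^-} & P_4 & P_3\\
\bottomrule
\end{array}
\]
Hence the cover is $2$-local.
\end{proof}

Theorem~\ref{thm:gs} follows, since its problem lies in $\NP$ and contains the
case $k=2$.

\subsection{More Guests per Vertex}

To raise the bound by one, we adapt the star-blowup of Goetze and
Schwebler~\cite[Section~4.3.1]{GS}. We use two centers instead of one, which
keeps the host bipartite.

\begin{lemma}\label{lem:lift}
Let $k\ge1$ and let $H$ be a bipartite graph with sides $X$ and $Y$. Let $H'$
consist of $2k+3$ disjoint copies of $H$, a vertex $x$ joined to all copies of
$X$, and a vertex $y$ joined to all copies of $Y$. Then $H'$ is bipartite, and
$\cl{\Bc}(H')\le k+1$ if and only if $\cl{\Bc}(H)\le k$.
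\end{lemma}

\begin{proof}
One side of $H'$ consists of $y$ and the copies of $X$. Given a $k$-local cover
of $H$, use it in every copy and add the stars at $x$ and $y$. This yields a
$(k+1)$-local cover of $H'$.

Conversely, take a $(k+1)$-local cover of $H'$. No edge joins two copies of $H$,
so a biclique contains edges of at most one copy. At most $2k+2$ guests hit $x$
or $y$, and hence some copy has no edge in any of them. Each vertex of this copy
is hit by one of these guests, because it is adjacent to $x$ or $y$. Restricting
the other guests to the copy therefore gives a $k$-local cover of $H$.
\end{proof}

Theorem~\ref{thm:all} follows from Theorem~\ref{thm:two} and
Lemma~\ref{lem:lift} by induction on~$k$.

\section{The three classical covering problems}\label{sec:classical}

This section is not new and is not used above. We include it so that all four
problems treated together in~\cite{GS} have complete proofs here.

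\begin{proposition}[\cite{KSW,Orlin,PRT}]
The \loc{\calK}, \glob{\calK} and \glob{\Bc} problems are $\NP$-complete.
\end{proposition}

\begin{proof}
Computing the chromatic number $\chi$ of a graph $G$ is $\NP$-hard~\cite{Karp}.
Let the complement $\overline G$ have $n$ vertices and $m$ edges. Then $\chi$ is
the least number of cliques of $\overline G$ that hit all its vertices. In each
case we build a host $H$ whose covering number is at most a known threshold
exactly when $\chi\le k$.

\emph{Local, cliques}~\cite{PRT}. Add to $\overline G$ first $n$ isolated
vertices and then a universal vertex~$x$. Covering the edges at $x$ takes
$n+\chi$ cliques. If we use that many and cover each edge of $\overline G$
separately, every other vertex is hit at most $n$ times. So
$\cl{\calK}(H)=n+\chi$.

\emph{Global, cliques}~\cite{KSW}. Add $m+1$ pairwise non-adjacent vertices, each
joined to all of $\overline G$. Covering the edges at a new vertex takes $\chi$
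cliques, and no clique contains two new vertices. At most $m$ edges remain, so
$(m+1)\chi\le\cg{\calK}(H)\le(m+1)\chi+m$. The threshold is $(m+1)k+m$.

\emph{Global, bicliques}~\cite{Orlin}. Take an edge $x_vy_v$ for every vertex $v$
of $G$. For every ordered pair $(v,w)$ with $vw\in E(\overline G)$, add a
$4$-cycle $x_v\,s\,t\,y_w$ with new vertices $s,t$. A biclique containing $st$
lies within this $4$-cycle. So the $2m$ edges $st$ need $2m$ guests, none of
which contains an edge $x_vy_v$, and we may take the $4$-cycles themselves. As
$H$ is bipartite, a set of edges $x_vy_v$ lies in a common biclique exactly when
the corresponding vertices $v$ form a clique of $\overline G$. So
$\cg{\Bc}(H)=2m+\chi$.
\end{proof}

\section{Discussion}

\paragraph{Decompositions and approximation.}
The covers that we construct from a satisfiable formula use each edge exactly
once. Theorems~\ref{thm:two} and~\ref{thm:all} therefore remain true if the
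guests must be edge-disjoint, that is, for the local biclique partition number
studied in~\cite{Pinto}. Moreover, since it is hard to distinguish the value $2$
from values at least $3$, neither parameter can be approximated in polynomial
time within a factor below $3/2$ unless $\mathsf{P}=\NP$.

\paragraph{Hosts of small degree.}
A host of maximum degree $2$ has a $2$-local cover by single edges, while maximum
degree $4$ is hard by Theorem~\ref{thm:two}. In our construction only the
vertices $a_i$ have degree~$4$, and we do not know whether this can be avoided.

\begin{question}
Can $\cl{\Bc}(H)$ be computed in polynomial time for graphs $H$ of maximum
degree~$3$?
\end{question}

\begin{thebibliography}{99}
\bibitem{BKS} P.~Berman, M.~Karpinski, A.~D.~Scott. Approximation hardness of
short symmetric instances of MAX-3SAT. \emph{Electronic Colloquium on
Computational Complexity}, TR03-049, 2003.

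\bibitem{CE} V.~Chv\'atal, C.~Ebenegger. A note on line digraphs and the directed
max-cut problem. \emph{Discrete Applied Mathematics} 29:165--170, 1990.

\bibitem{Doecker} J.~D\"ocker. Monotone 3-Sat-$(2,2)$ is NP-complete.
arXiv:1912.08032, 2019.

\bibitem{FH} P.~C.~Fishburn, P.~L.~Hammer. Bipartite dimensions and bipartite
degrees of graphs. \emph{Discrete Mathematics} 160:127--148, 1996.

\bibitem{GS} M.~Goetze, L.~Schwebler. On the computational complexity of local
and global covering numbers. arXiv:2607.18833, 2026.

\bibitem{JMO} R.~Javadi, Z.~Maleki, B.~Omoomi. Local clique covering of graphs.
arXiv:1210.6965, 2012.

\bibitem{Karp} R.~M.~Karp. Reducibility among combinatorial problems. In
\emph{Complexity of Computer Computations}, pages 85--103. Plenum, 1972.

\bibitem{KU} K.~Knauer, T.~Ueckerdt. Three ways to cover a graph. \emph{Discrete
Mathematics} 339:745--758, 2016.

\bibitem{KSW} L.~T.~Kou, L.~J.~Stockmeyer, C.~K.~Wong. Covering edges by cliques
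with regard to keyword conflicts and intersection graphs. \emph{Communications of
the ACM} 21:135--139, 1978.

\bibitem{Orlin} J.~Orlin. Contentment in graph theory: covering graphs with
cliques. \emph{Indagationes Mathematicae (Proceedings)} 80:406--424, 1977.

\bibitem{Pinto} T.~Pinto. Biclique covers and partitions. \emph{Electronic
Journal of Combinatorics} 21(1):P1.19, 2014.

\bibitem{PRT} S.~Poljak, V.~R\"odl, D.~Turz\'ik. Complexity of representation of
graphs by set systems. \emph{Discrete Applied Mathematics} 3:301--312, 1981.

\bibitem{Schwebler} L.~Schwebler. \emph{Graph Coverings: Algorithms, Complexity
and Structural Results}. Bachelor's thesis, Karlsruhe Institute of Technology,
2026.
\end{thebibliography}

\end{document}
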